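\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\title{Arbitrary sets in $\sigma$-ideals generated by compact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Gee}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\el}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\gd}{G_{\delta}}
\newcommand{\fs}{F_{\sigma}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\baire}{\mathbb{N}^{\mathbb{N}}}
\newcommand{\seq}{\mathbb{N}^{<\mathbb{N}}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\MGR}{\mathrm{MGR}}
\newcommand{\NWD}{\mathrm{NWD}}

\begin{document}

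\begin{abstract}
Let $I$ be a $\gd$ $\sigma$-ideal of compact subsets of a compact Polish space $E$, with Solecki's property $(*)$. Saran constructed a compact family of compact sets whose generic member misses an analytic set exactly when that set is covered by countably many members of $I$. We construct, in ZFC, a family that does this for every subset of $E$. More generally, we determine all $\sigma$-ideals on $E$ that arise from compact families in this way, and all that arise from upward closed ones. We also show that a family which works for analytic sets can consistently fail for a coanalytic set, and we answer a question of Solecki by giving a thin $\gd$ ideal without property $(*)$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Throughout, $E$ is a nonempty compact Polish space. For $A\subseteq E$ we write $\K(A)$ for the collection of compact subsets of $A$. We give $\K(E)$ the Vietoris topology, in which $\emptyset$ is an isolated point. An \emph{ideal} of compact sets is a nonempty family $I\subseteq\K(E)$ that is stable under finite unions and under passing to compact subsets. It is a \emph{$\sigma$-ideal} if it contains every compact set that is a countable union of its members. We denote by $I^\sigma$ the collection of all subsets of $E$ that can be covered by countably many members of $I$.

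The descriptive theory of these families goes back to Kechris, Louveau and Woodin \cite{KLW}, who proved that a coanalytic $\sigma$-ideal of compact sets is either complete coanalytic or $\gd$. Among the $\gd$ ideals, Solecki \cite{Sol11} singled out those with \emph{property $(*)$}: every member of $I^\sigma$ lies in a $\gd$ set $G$ with $\K(G)\subseteq I$. The compact meager sets and the compact null sets of a finite Borel measure are examples. The first $\gd$ ideal without $(*)$ was found by M\'atrai \cite{Mat}. Put
\[A^*=\{F\in\K(E): F\cap A\neq\emptyset\}\qquad (A\subseteq E).\]
Solecki proved that every $\gd$ ideal $I$ with property $(*)$ has a \emph{representing set}. This is a compact $\F\subseteq\K(E)$ such that a compact set $K$ belongs to $I$ exactly when $K^*$ is meager in $\F$ (that is, $K^*\cap\F$ is relatively meager in $\F$). Saran \cite{Sar09} showed that when all members of $I$ are meager, $\F$ can be taken to be \emph{upward closed}, meaning that compact supersets of members of $\F$ are in $\F$.

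Answering a question from \cite[Section 7]{Sol11}, Saran \cite{Sar19} then constructed a representing set $\F$, again upward closed when all members of $I$ are meager, such that
\begin{equation}\label{rep}
A\in I^\sigma \iff A^* \text{ is meager in }\F
\end{equation}
for all $\gd$ sets $A$. She extended \eqref{rep} to analytic sets by means of Solecki's covering theorem \cite{Sol94}, which says that an analytic set outside $I^\sigma$ has a $\gd$ subset outside $I^\sigma$. Our first theorem removes every restriction on $A$.

\begin{thm}\label{all}
For a $\sigma$-ideal $I$ of compact subsets of $E$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $I$ is $\gd$ and has property $(*)$.
\item There is a nonempty compact $\F\subseteq\K(E)$ such that \eqref{rep} holds for every set $A\subseteq E$.
\end{enumerate}
When these conditions hold, $\F$ can be chosen upward closed if and only if all members of $I$ are meager.
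\end{thm}

The new part is the construction of $\F$; the necessity of the conditions is as in \cite{Sol11,Sar19}. The theorem says that whenever $\Gee$ is comeager in $\F$, the set $E\setminus\bigcup\Gee$ belongs to $I^\sigma$. For a $\gd$ family $\Gee$ this set is coanalytic, so Theorem~\ref{all} would follow from Saran's theorem if the covering theorem held for coanalytic sets. That is not provable in ZFC. Indeed, we show in Proposition~\ref{inL} that if $V=L$, a representing set can satisfy \eqref{rep} for all analytic sets and violate it for a coanalytic one. Our proof uses neither the covering theorem nor the results of \cite{Sar19}.

Theorem~\ref{all} is one case of a description of all the $\sigma$-ideals that compact families can produce. For a nonempty Polish space $Y$ and a map $\varphi\colon Y\to\K(E)$, let
\[J(\varphi)=\{A\subseteq E:\ \varphi(y)\cap A=\emptyset\text{ for comeager many }y\in Y\}.\]
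For a nonempty compact $\F\subseteq\K(E)$, let $J(\F)$ be this $\sigma$-ideal for the inclusion map. Thus $J(\F)$ consists of the sets $A$ with $A^*$ meager in $\F$.

\begin{thm}\label{general}
For a collection $J$ of subsets of $E$, the following are equivalent.
\begin{enumerate}[\rm (i)]
\item $J=J(\varphi)$ for some Baire measurable map $\varphi$ from a nonempty Polish space to $\K(E)$.
\item $J=J(\F)$ for some nonempty compact $\F\subseteq\K(E)$.
\end{enumerate}
When these conditions hold, $\F$ can be chosen upward closed if and only if all members of $J$ are meager.
\end{thm}

The measure analogue of the equivalence is trivial, since a random compact set has a distribution on $\K(E)$. Category cannot be pushed forward in this way: the generic value of $\varphi$ need not be a generic member of any compact family. We therefore alter $\varphi(y)$ so that $y$ can be read off from it, without changing the sets that it generically avoids. The idea of reserving parts of $E$ for labels comes from the constructions in \cite{Sar09,Sar19}. Here the labels have to carry a whole real, and they must themselves avoid the members of $J$.

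Finally, we consider a possible substitute for property $(*)$. An ideal $I$ is \emph{thin} if every pairwise disjoint subfamily of $\K(E)\setminus I$ is countable \cite{KLW}. Solecki asked whether every thin $\gd$ ideal has property $(*)$; see \cite[Section 7]{Sol11} and the introduction to \cite{Sar19}. The answer is negative, even for a strong form of thinness.

\begin{thm}\label{thin}
There is a $\gd$ $\sigma$-ideal $I$ of compact subsets of $2^{\bbn}$ which does not have property $(*)$, and for which $\K(2^{\bbn})\setminus I$ is a countable union of families closed under finite intersections. In particular, $I$ is thin and has no representing set.
\end{thm}

We also show that the other natural notion of smallness for a $\gd$ set $G$, namely $\K(G)\subseteq I$, can be represented only when $I$ is of the form $\K(H)$ (Proposition~\ref{inner}).

\section{Preliminaries}

We write $\MGR$ for the collection of meager subsets of $E$, and $\NWD$ for the collection of its nowhere dense compact subsets. For $f\colon Y\to E$, let $J(f)$ be the collection of sets $A\subseteq E$ with $f^{-1}(A)$ meager. A \emph{cylinder} is a subset of $\baire$ of the form $N_u=\{w: u\subseteq w\}$, where $u\in\seq$. Our reference for descriptive set theory is \cite{DST}. The following standard facts will be used repeatedly.

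\begin{enumerate}[(P1)]
\item Restricting $\varphi$ to a dense $\gd$ set does not change $J(\varphi)$. A Baire measurable $\varphi$ has a continuous restriction of this kind.
\item A nonempty Polish space without isolated points has a dense $\gd$ subset homeomorphic to $\baire$.
\item Under a continuous open map $\pi\colon Z\to Y$ of Polish spaces, preimages of meager sets are meager. If $\pi$ is onto, then every set with meager preimage is meager.
\end{enumerate}
For the last statement, let $G$ be a dense $\gd$ subset of $Z$. The analytic set $\pi(G)$ is not meager in any nonempty open set $O$, since otherwise $G\cap\pi^{-1}(O)$ would be meager. As $\pi(G)$ has the Baire property, it is comeager.

We first record the necessary conditions in our theorems.

\begin{lemma}\label{necessary}
Let $\F\subseteq\K(E)$ be nonempty and compact. Then $J(\F)\cap\K(E)$ is a $\gd$ ideal with property $(*)$. If $\F$ is upward closed, then $J(\F)\subseteq\MGR$.
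\end{lemma}

\begin{proof}
If $K$ is compact, then $K^*$ is closed. So $K\in J(\F)$ if and only if every nonempty basic open subset of $\F$ has a member disjoint from $K$. This is a $\gd$ condition on $K$. Given $A\in J(\F)$, choose a countable dense subset $\{F_j\}$ of $\F$ consisting of sets disjoint from $A$. Then $E\setminus\bigcup_jF_j$ is a $\gd$ superset of $A$, and all of its compact subsets are in $J(\F)$. This gives $(*)$.

Now let $\F$ be upward closed. Let $\pi_1,\pi_2$ be the projections of the compact space $\{(x,F): x\in F\in\F\}$ to $E$ and to $\F$. The map $\pi_1$ is onto because $E\in\F$. It is open because $(x',F\cup\{x'\})\to(x,F)$ as $x'\to x$. The map $\pi_2$ is open because every set close to $F$ has a point close to $x$. Since $\pi_1^{-1}(A)\subseteq\pi_2^{-1}(A^*)$, (P3) shows that $A$ is meager whenever $A^*$ is meager in $\F$.
\end{proof}

Next we isolate a condition under which a map can be replaced by a compact family. Let $\N\subseteq\K(E)$ and let $Z$ be a nonempty Polish space. Call $\psi\colon Z\to\K(E)$ \emph{$\N$-readable} if it is continuous and, for every $z\in Z$ and every neighbourhood $W$ of $z$, there is $N\in\N$ such that
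\begin{equation}\label{read}
\psi(z)\cap N=\emptyset,\qquad\text{while}\quad \psi(z')\cap N\neq\emptyset\ \text{ for all }z'\in Z\setminus W.
\end{equation}

\begin{prop}\label{reduce}
\begin{enumerate}[\rm (a)]
\item If $\psi$ is $\K(E)$-readable, then $J(\psi)=J(\F)$ for some nonempty compact $\F$.
\item If $\psi$ is $\NWD$-readable, then $J(\psi)\cap\MGR=J(\F)$ for some nonempty compact upward closed $\F$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The set $\K(E\setminus N)$ is open, so \eqref{read} shows that $\psi$ is a homeomorphism onto its image. The image is therefore a dense $\gd$ subset of its closure $\F$, and (P1) applies.

(b) Consider the Polish space
\[R=\{(z,F)\in Z\times\K(E):\psi(z)\subseteq F\}\]
and its projections $q\colon R\to Z$ and $p\colon R\to\K(E)$. Let $\F=\ol{p(R)}$. The set $p(R)$ is upward closed, and by continuity of union so is $\F$. We will use the following observation twice.
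\begin{equation}\label{approx}
\parbox{0.85\textwidth}{If $(z,F)\in R$ and $N\in\NWD$, then $(z,F)$ is a limit of pairs $(z,\psi(z)\cup L)$ with $L$ finite and disjoint from $N$.}
\end{equation}

We first show that $J(\F)=J(p)$. Fix a compatible metric on $Z$. Let $D_k$ consist of those $(z,F)\in R$ for which there is a compact set $N$, disjoint from $F$, such that $\{z':\psi(z')\cap N=\emptyset\}$ has diameter at most $2^{-k}$. Clearly $D_k$ is open in $R$, and it is dense by \eqref{read} and \eqref{approx}. If $N$ witnesses that $(z,F)\in D_k$, then every $(z',F')\in R$ with $F'\cap N=\emptyset$ has $z'$ within $2^{-k}$ of $z$. Hence $p$ maps $\bigcap_kD_k$ homeomorphically onto its image. This image is a dense $\gd$ subset of $\F$, so $J(\F)=J(p)$.

The map $q$ is onto. It is also open, since $(z',F\cup\psi(z'))\to(z,F)$ as $z'\to z$. By (P3), $J(\psi)=J(\psi\circ q)$. As $\psi(q(r))\subseteq p(r)$ for all $r\in R$, we get $J(p)\subseteq J(\psi)$. Together with Lemma~\ref{necessary}, this gives $J(\F)\subseteq J(\psi)\cap\MGR$.

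Conversely, let $A\in J(\psi)$ be covered by sets $M_j\in\NWD$, $j\in\bbn$. For every $\epsilon>0$, the condition that $F\cap M_j$ lies in the open $\epsilon$-neighbourhood of $\psi(z)$ is open in $R$. It is dense by \eqref{approx}. So comeager many $(z,F)\in R$ satisfy $F\cap M_j\subseteq\psi(z)$ for all $j$. Comeager many also satisfy $\psi(z)\cap A=\emptyset$. These two conditions imply $F\cap A=\emptyset$, so $A\in J(p)$.
\end{proof}

We need one result on property $(*)$, due to Solecki \cite[Section 5]{Sol11} and quoted in this form in \cite[Section 2]{Sar19}. If $I$ is a $\gd$ ideal with property $(*)$, then $I=\bigcap_n\U_n$ for a decreasing sequence of open sets $\U_n\subseteq\K(E)$, each closed under compact subsets, such that
\begin{equation}\label{slack}
\forall n\ \forall K\in\U_n\ \exists m\ \forall L\in\U_m\quad K\cup L\in\U_n .
\end{equation}

\section{Proving the representation theorems}

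The proof of Theorem~\ref{all} has two stages. In the first we ignore the topology that $\F$ must inherit from $\K(E)$, and build a generic compact set by removing smaller and smaller open sets from $E$. The covering argument is of the kind familiar from the analysis of Banach--Mazur type games, as in \cite{Kec77}.

\begin{prop}\label{generic}
Let $I$ be a $\gd$ ideal with property $(*)$. Then $I^\sigma=J(\varphi)$ for some Borel map $\varphi$ from a nonempty Polish space to $\K(E)$.
\end{prop}

\begin{proof}
Fix sets $\U_n$ as in \eqref{slack}, and a countable basis $\B$ of $E$ that contains $\emptyset$ and is closed under finite unions. Let $T$ be the set of finite sequences
\[s=(n_0,B_1,n_1,\dots,B_j,n_j),\qquad n_i\in\bbn,\quad B_i\in\B,\]
such that, for $1\le i\le j$,
\begin{equation}\label{rule}
L\in\U_{n_i}\implies \ol{B_i}\cup L\in\U_{n_{i-1}}.
\end{equation}
Write $n(s)$ for the last entry of $s$. If $t\in T$ extends $s\in T$, let $C(s,t)$ be the union of the closures of the basic sets that occur in $t$ after $s$. We note three properties.
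\begin{enumerate}[(a)]
\item $s\cat(\emptyset,m)\in T$ for all $m\ge n(s)$.
\item If $B\in\B$ and $\ol B\in\U_{n(s)}$, then $s\cat(B,m)\in T$ for some $m$.
\item $C(s,t)\in\U_{n(s)}$ whenever $t\in T$ extends $s$.
\end{enumerate}
Property (a) holds because the $\U_n$ decrease, and (b) follows from \eqref{slack}. For (c), apply \eqref{rule} repeatedly, starting from the end of $t$ with $L=\emptyset$.

Let $Y$ be the Polish space of infinite branches $y=(n_0,B_1,n_1,\dots)$ through $T$. The sets $Y_s$ of branches extending $s\in T$ are nonempty by (a), and they form a basis. Define
\[\varphi(y)=E\setminus\bigcup_iB_i .\]
This map is the pointwise limit of the continuous maps $y\mapsto E\setminus\bigcup_{i\le j}B_i$, so it is Borel.

Let $K\in I$ and $s\in T$. Since $\U_{n(s)}$ is open, it contains a sufficiently small closed neighbourhood of $K$. So there is $B\in\B$ with $K\subseteq B$ and $\ol B\in\U_{n(s)}$. By (b), $s$ has an extension $t$ such that $\varphi(y)\cap K=\emptyset$ for all $y\in Y_t$. Thus $K\in J(\varphi)$, and hence $I^\sigma\subseteq J(\varphi)$.

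Now let $A$ be any member of $J(\varphi)$. Choose dense open sets $D_k\subseteq Y$ such that $\varphi(y)\cap A=\emptyset$ for all $y\in\bigcap_kD_k$. For $s\in T$ and $k\in\bbn$, put
\[K_{s,k}=\bigcap\big\{C(s,t):\ t\in T,\ t\supsetneq s,\ Y_t\subseteq D_k\big\}.\]
For each $m\ge n(s)$, the sequence $s\cat(\emptyset,m)$ has an extension $t$ with $Y_t\subseteq D_k$. By (c) we have $C(s,t)\in\U_m$, and so $K_{s,k}\in\U_m$. Therefore $K_{s,k}\in I$.

Suppose that $x\in E$ lies in none of the countably many sets $K_{s,k}$. Starting from $s_0=(0)$, we can choose $s_{k+1}\supsetneq s_k$ in $T$ with $Y_{s_{k+1}}\subseteq D_k$ and $x\notin C(s_k,s_{k+1})$. The resulting branch $y$ belongs to $\bigcap_kD_k$, and $x\in\varphi(y)$. Hence $x\notin A$. So $A\subseteq\bigcup_{s,k}K_{s,k}$.
\end{proof}

The second stage is Theorem~\ref{general}. By Proposition~\ref{reduce}, our task is to replace a given map with a readable one. We begin with a degenerate case.

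\begin{lemma}\label{countable}
Let $X\subseteq E$ be countable, and let $\N$ be the family of its finite subsets. There is an $\N$-readable map $\psi$ with $J(\psi)=\Pow(E\setminus X)$.
\end{lemma}

\begin{proof}
If $X$ is finite, take the map on a one-point space with value $X$. Otherwise list $X$ without repetition as $a_0,b_0,a_1,b_1,\dots$, and define $\psi$ on the discrete space $\bbn$ by
\[\psi(n)=\{a_0,\dots,a_{n-1},b_n\}.\]
The set $\{b_0,\dots,b_{n-1},a_n\}$ misses $\psi(n)$ and meets $\psi(m)$ for every $m\neq n$. The values of $\psi$ have union $X$, so $J(\psi)=\Pow(E\setminus X)$.
\end{proof}

Outside this case there is a supply of points from which labels can be made.

\begin{lemma}\label{dichotomy}
Let $J=J(\varphi)$ with $\varphi\colon Y\to\K(E)$ Baire measurable, and let $X=\{x\in E:\{x\}\notin J\}$. Then $X$ is $\fs$, and for every compact $P\subseteq E$ at least one of the following holds.
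\begin{enumerate}[\rm (A)]
\item There is a continuous $f\colon\baire\to P$ with nowhere dense fibres such that $J\subseteq J(f)$.
\item $P\cap X$ is countable and $P\setminus X\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is continuous. Then each set $\{y:x\in\varphi(y)\}$ is closed. So $X$ is the union of the compact sets $\bigcap_{y\in V}\varphi(y)$, where $V$ runs over the nonempty members of a countable basis of $Y$.

If $P\cap X$ is uncountable, it contains a Cantor set, so there is a continuous injection $f\colon\baire\to P\cap X$. No member of $J$ meets $X$, and (A) follows.

If $P\setminus X\notin J$, then the Borel set $\{(y,x):x\in\varphi(y)\cap(P\setminus X)\}$ has nonmeager projection to $Y$. By the Jankov--von Neumann theorem \cite[18.1]{DST}, it has a Baire measurable uniformizing function. Hence there are a nonempty open $V\subseteq Y$, a dense $\gd$ subset $Y_0$ of $V$, and a continuous $f\colon Y_0\to P\setminus X$ with $f(y)\in\varphi(y)$ for all $y\in Y_0$. Clearly $J\subseteq J(f)$. Each value of $f$ forms a singleton in $J$, so the fibres of $f$ are meager and hence nowhere dense. In particular $Y_0$ has no isolated points, and (P2) gives (A).
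\end{proof}

Our labels will be pairs of points. At each step one point moves freely while the other records the move, and then they exchange roles. This adapts the folklore device for coding a real into two Cohen reals.

\begin{lemma}\label{pair}
Let $P\subseteq E$ be compact and let $f\colon\baire\to P$ be continuous with nowhere dense fibres. There is a $\K(P)$-readable map $c\colon\baire\to\K(P)$ with $J(f)\subseteq J(c)$.
\end{lemma}

\begin{proof}
Let $S$ be a cylinder. Its image $f(S)$ is infinite, so it contains a sequence of distinct points converging in $P$ to a point outside the sequence. Taking sufficiently small balls around these points, we obtain cylinders $S_n\subsetneq S$ such that
\begin{equation}\label{discrete}
f(S_n)\cap\ol{\bigcup_{m\neq n}f(S_m)}=\emptyset\qquad\text{for all }n\in\bbn.
\end{equation}

We define cylinders $S^0_t,S^1_t$ by recursion on $t\in\seq$. Choose $S^0_\emptyset$ and $S^1_\emptyset$ so that their images under $f$ have disjoint closures. Given $S^0_t$ and $S^1_t$, let $e\in\{0,1\}$ be the parity of the length of $t$. Let $(S^e_{t\cat n})_n$ be a sequence of proper subcylinders of $S^e_t$ satisfying \eqref{discrete}. Let $(S^{1-e}_{t\cat n})_n$ list \emph{all} proper subcylinders of $S^{1-e}_t$.

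For $z\in\baire$ and $e\in\{0,1\}$, let $g_e(z)$ be the unique point of $\bigcap_jS^e_{z|j}$. Put
\[c(z)=\{f(g_0(z)),\,f(g_1(z))\}.\]
These maps are continuous. If $D\subseteq\baire$ is dense and open, then every $t$ has an extension $t'$ with $S^e_{t'}\subseteq D$, because the choice of $S^e$ is unrestricted at every other level. Thus preimages of meager sets under $g_e$ are meager, and $J(f)\subseteq J(c)$.

To check readability, fix $z\in\baire$. For $j\in\bbn$ of parity $e$, let
\[M_j=\ol{\bigcup_{m\neq z(j)}f\big(S^e_{(z|j)\cat m}\big)}\subseteq P.\]
This set omits $f(g_e(z))$ by \eqref{discrete}. It omits $f(g_{1-e}(z))$ because it lies in $\ol{f(S^e_\emptyset)}$. If $z'$ first differs from $z$ at $j$, then $f(g_e(z'))\in M_j$. So $\bigcup_{j<l}M_j$ witnesses \eqref{read} for $z$ and the neighbourhood $N_{z|l}$.
\end{proof}

We now attach labels to $\varphi(y)$. A label displaces the part of $\varphi(y)$ in the region where it is written, so no single region can always be used. We take three regions and write the label in two of them. Any two such choices have a region in common.

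\begin{prop}\label{label}
Let $J=J(\varphi)$ with $\varphi\colon Y\to\K(E)$ Baire measurable, and suppose that alternative {\rm (A)} of Lemma~\ref{dichotomy} holds for $P$. Then $J=J(\psi)$ for some $\K(P)$-readable map $\psi$.
\end{prop}

\begin{proof}
By (P3) we may replace $Y$ with $Y\times\baire$. By (P1) and (P2) we may then assume that $Y=\baire$ and that $\varphi$ is continuous. Put $Z=\{1,2,3\}\times Y$, which is homeomorphic to $\baire$.

Let $f$ be as in (A). Choose three cylinders whose images under $f$ have pairwise disjoint closures $P_1,P_2,P_3$. Applying Lemma~\ref{pair} to the restrictions of $f$ to these cylinders, we get $\K(P_k)$-readable maps
\[c_k\colon Z\to\K(P_k)\quad\text{with}\quad J\subseteq J(c_k),\qquad k=1,2,3.\]
Take pairwise disjoint open sets $O_k\supseteq P_k$, and let $E_i=E\setminus\bigcup_{k\neq i}O_k$. Then $E=E_1\cup E_2\cup E_3$. For $z=(i,y)\in Z$, define
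\[\psi(z)=\big(\varphi(y)\cap E_i\big)\cup\bigcup_{k\neq i}c_k(z).\]

If $A\in J$, then each of the three terms misses $A$ for comeager many $z$, so $A\in J(\psi)$. Conversely, if $A\in J(\psi)$, then for each $i$ we have $\varphi(y)\cap E_i\cap A=\emptyset$ for comeager many $y$. As the $E_i$ cover $E$, it follows that $A\in J$. Thus $J(\psi)=J$.

Let $W$ be a neighbourhood of $z=(i,y)$. For $k\neq i$, let $M_k\in\K(P_k)$ witness \eqref{read} for $c_k$, $z$ and $W$, and put $N=\bigcup_{k\neq i}M_k$. For $k\neq i$ we have $\psi(z)\cap P_k=c_k(z)$, so $\psi(z)\cap N=\emptyset$. If $z'=(i',y')\notin W$, choose $k\notin\{i,i'\}$. Then $\psi(z')$ contains $c_k(z')$, which meets $M_k$. So \eqref{read} holds for $\psi$.

Finally, $\psi$ is Borel. Its restriction to a suitable dense $\gd$ set is continuous, and is therefore as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
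Clearly (ii) implies (i). Let $J=J(\varphi)$, and let $X$ be as in Lemma~\ref{dichotomy}. Apply that lemma with $P=E$. In case (A), Propositions~\ref{label} and~\ref{reduce}(a) give (ii). In case (B), $X$ is countable and $J=\Pow(E\setminus X)$, so Lemma~\ref{countable} and Proposition~\ref{reduce}(a) give (ii).

By Lemma~\ref{necessary}, an upward closed $\F$ can exist only if $J\subseteq\MGR$. Assume this inclusion. If (A) holds for some $P\in\NWD$, then Proposition~\ref{label} gives an $\NWD$-readable $\psi$ with $J(\psi)=J$, and Proposition~\ref{reduce}(b) finishes the proof.

Suppose instead that (B) holds for every $P\in\NWD$. Then $X$ is countable, since an uncountable $\fs$ set contains a nowhere dense Cantor set. Moreover, every meager set disjoint from $X$ belongs to $J$. Let $X_0$ consist of the points of $X$ that are not isolated in $E$. Meager sets contain no isolated points of $E$, so
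\[J=\Pow(E\setminus X)\cap\MGR=\Pow(E\setminus X_0)\cap\MGR.\]
Finite subsets of $X_0$ are nowhere dense. We conclude by applying Lemma~\ref{countable} to $X_0$ and then using Proposition~\ref{reduce}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
If (i) holds, then Proposition~\ref{generic} and Theorem~\ref{general} give $\F$ with $J(\F)=I^\sigma$, which is (ii). If (ii) holds, then $I=I^\sigma\cap\K(E)=J(\F)\cap\K(E)$, and Lemma~\ref{necessary} gives (i). The last assertion follows from Theorem~\ref{general}, because $I^\sigma\subseteq\MGR$ exactly when all members of $I$ are meager.
\end{proof}

\section{Testing the limits of the representation}

We first show that the conclusion of Theorem~\ref{all} is, consistently, a stronger property of $\F$ than the one obtained in \cite{Sar19}.

\begin{prop}\label{inL}
Assume $V=L$. There are a compact Polish space $E$, a $\gd$ ideal $I\subseteq\K(E)$ with property $(*)$, and a compact upward closed $\F\subseteq\K(E)$, such that \eqref{rep} holds for every analytic set and fails for some coanalytic set.
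\end{prop}

\begin{proof}
Let $E=\seq\cup\baire$, with the compact metrizable topology generated by the cones $[s]=\{x\in E:s\subseteq x\}$, $s\in\seq$, and their complements. Let $H=\baire\subseteq E$ and $I=\K(H)$. As $H$ is $\gd$, $I$ is a $\gd$ ideal with property $(*)$. Its members are nowhere dense in $E$.

Since $V=L$, there is a $\Sigma^1_2$ dominating subset of $\baire$ that is well ordered by eventual domination in type $\omega_1$. Its bounded subsets are countable. By Kond\^o's uniformization theorem, it is the one-to-one projection of a coanalytic subset of $\baire\times\baire$. Identifying this product with $H$, we obtain a coanalytic set $C\subseteq H$ such that $C\notin I^\sigma$ and all compact subsets of $C$ are countable. In particular, $C$ is meager in $E$. Fix a continuous surjection $g\colon\baire\to H\setminus C$.

Call a pair $(s,u)$ of finite sequences \emph{admissible} if $s\in\ol{g(N_u)}$, the closure being taken in $E$. Let $Y$ be the set of functions $y$ that assign to each $\tau\in\seq$ either a blank or an admissible pair $(s_\tau,u_\tau)$, subject to the following rule. If $\tau\cat n$ is not blank, then $\tau$ is not blank, and
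\[u_{\tau\cat n}\supsetneq u_\tau,\qquad s_{\tau\cat n}\supseteq s_\tau\cat i\ \text{ for some }i\ge n .\]
Then $Y$ is a closed subset of a countable product of countable discrete spaces. Define a Borel map $\varphi\colon Y\to\K(E)$ by
\[\varphi(y)=\ol{\{s_\tau:\tau\text{ is not blank}\}}.\]

If $\beta\in\baire$ has no blank initial segment, put $x_\beta=\bigcup_ks_{\beta|k}$ and $w_\beta=\bigcup_ku_{\beta|k}$. Then $x_\beta\in\varphi(y)$. Each $g(N_{u_{\beta|k}})$ meets $[s_{\beta|k}]$, so $g(w_\beta)=x_\beta$ by continuity.

Every $x\in\varphi(y)\cap H$ is of the form $x_\beta$. Indeed, suppose that $x$ is in the closure of $\{s_\rho:\rho\supseteq\tau\}$, where only nonblank $\rho$ are counted. Then $x\in[s_\tau\cat i]$ for some $i$. If $\rho\supseteq\tau$ and $s_\rho\in[s_\tau\cat i]$, then $\rho$ extends $\tau\cat n$ for some $n\le i$. So one of these finitely many $\tau\cat n$ inherits the property of $\tau$, and iterating gives $\beta$. It follows that $\varphi(y)\cap C=\emptyset$ for all $y$, and so $C\in J(\varphi)$.

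Next we show that $I\subseteq J(\varphi)$. Let $K\in I$. Consider a nonempty basic open subset of $Y$, given by prescribing $y$ on a nonempty finite tree $\Theta\subseteq\seq$. Choose $b$ with $x(|s_\tau|)\le b$ for all $x\in K$ and all nonblank $\tau\in\Theta$. Prescribe in addition that $\tau\cat n$ is blank whenever $\tau\in\Theta$, $n\le b$ and $\tau\cat n\notin\Theta$. This defines a smaller nonempty open set. For $y$ in it, no $x_\beta$ lies in $K$, as one sees from the place where $\beta$ leaves $\Theta$. Hence $\varphi(y)\cap K=\emptyset$.

Now let $A\subseteq H$ be analytic and not in $I^\sigma$. We show that $A\notin J(\varphi)$. By a theorem of Kechris \cite{Kec77} (see also \cite[21.F]{DST}), $A$ contains a relatively closed subset $Q$ of $H$ that is not in $I^\sigma$. We have $Q\setminus C\notin I^\sigma$, since otherwise $C$ would have an uncountable Borel subset. Remove from $g^{-1}(Q)$ all relatively open sets whose image is in $I^\sigma$. What remains is a nonempty closed set $D$, and $g(D\cap N_u)\notin I^\sigma$ whenever $D\cap N_u\neq\emptyset$. For every such $u$, the set $\ol{g(D\cap N_u)}$ must contain a finite sequence $s$. Call the pairs $(s,u)$ obtained in this way \emph{good}. They are admissible.

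Let $(s,u)$ be good and let $n\in\bbn$. The neighbourhood $[s]\setminus\bigcup_{i<n}[s\cat i]$ of $s$ contains $g(w)$ for some $w\in D\cap N_u$. So for some $i\ge n$ and some initial segment $u'\supsetneq u$ of $w$, we have $g(N_{u'})\subseteq[s\cat i]$. There is then a good pair $(s',u')$ with $s'\supseteq s\cat i$. Consequently, for comeager many $y$, every $\tau$ with $y(\tau)$ good has an immediate successor with a good value. For every such $y$ in the nonempty open set where $y(\emptyset)$ is good, there is a branch $\beta$ consisting of good pairs. Then $w_\beta\in D$, so $x_\beta\in\varphi(y)\cap Q$. Thus $A\notin J(\varphi)$.

Put $J=J(\varphi)\cap\Pow(H)\cap\MGR$. The second and third terms are the ideals of the maps $x\mapsto\{x\}$ on the discrete space $\seq$ and on $E$, respectively. Taking the disjoint sum of the three maps, we see that $J$ satisfies condition (i) of Theorem~\ref{general}. So $J=J(\F)$ for a compact upward closed $\F$. We have shown that $I^\sigma\subseteq J$, that every analytic member of $J$ is in $I^\sigma$, and that $C\in J\setminus I^\sigma$.
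\end{proof}

It is remarked in \cite{Sar19} that a representing set for the compact Lebesgue null sets need not recognise the null $\gd$ sets. The next proposition shows that no representing set does.

\begin{prop}\label{inner}
Let $I\subseteq\K(E)$ be a $\gd$ ideal with property $(*)$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item There is a nonempty compact $\F\subseteq\K(E)$ such that, for every $\gd$ set $G\subseteq E$, $G^*$ is meager in $\F$ if and only if $\K(G)\subseteq I$.
\item $I=\K(H)$ for some $\gd$ set $H\subseteq E$.
\end{enumerate}
\end{prop}

\begin{proof}
Given (ii), write $E\setminus H=\bigcup_n\varphi(n)$ with each $\varphi(n)$ compact. Then $J(\varphi)=\Pow(H)$, and Theorem~\ref{general} gives (i).

Given (i), put $J=J(\F)$, so that $J\cap\K(E)=I$. Let $X$ be as in Lemma~\ref{dichotomy}, and let $H=E\setminus X$. Then $H$ is $\gd$ and $I\subseteq\K(H)$. Suppose that $P\in\K(H)\setminus I$. Alternative (B) fails for $P$, so there is a continuous $f\colon\baire\to P$ with $J\subseteq J(f)$. Let $Q$ be a countable dense subset of $\baire$. As $f(Q)\subseteq H$, we have $f(Q)\in I^\sigma$. Property $(*)$ gives a $\gd$ set $G\supseteq f(Q)$ with $\K(G)\subseteq I$. By (i), $G\in J\subseteq J(f)$. But $f^{-1}(G)$ is a dense $\gd$ set, a contradiction.
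\end{proof}

It remains to construct the thin ideal. It is a modification of Solecki's ideal $\mathcal I_0$ from \cite{Sol11}, described also in \cite[Section 2.3]{Sol15}. We allow only the zero function in the constraints that define $\mathcal I_0$, and we close the resulting test sets under finite intersections.

\begin{proof}[Proof of Theorem~\ref{thin}]
Identify $2^{\bbn}$ with $\Pow(\bbn)$, and $n$ with $\{0,\dots,n-1\}$. For $u\subseteq n$ let $[u,n]=\{x:x\cap n=u\}$. A \emph{pattern} is an infinite sequence $p=(a_0,b_0,a_1,b_1,\dots)$ of nonempty finite subsets of $\bbn$, each lying entirely below the next. It \emph{avoids} $n$ if all its terms are disjoint from $n$. Put
\[L(p)=\{x\subseteq\bbn:\ \forall i\ \ (x\cap a_i=\emptyset\text{ or }x\cap b_i=\emptyset)\},\]
and let $\el$ be the family of finite intersections of sets $L(p)$. Each $L\in\el$ is compact and closed under taking subsets, so its finite members are dense in it. If $x\in L$ is finite, then $x\cup\{m\}\in L$ for all large $m$. Hence $L$ has no isolated points. Define
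\[I=\{K\in\K(2^{\bbn}):\ K\cap L\text{ is nowhere dense in $L$ for every }L\in\el\}.\]
By the Baire category theorem, $I$ is a $\sigma$-ideal of compact sets. It contains all singletons.

For finite $u\subseteq\bbn$, let $\C_u$ consist of the compact sets that contain a relative neighbourhood of $u$ in some $L\in\el$ with $u\in L$. Each $\C_u$ is closed under finite intersections, and $\K(2^{\bbn})\setminus I=\bigcup_u\C_u$. All members of $\C_u$ contain the point $u$, so $I$ is thin.

To see that $(*)$ fails, let $G=\bigcap_iU_i$ contain every finite subset of $\bbn$, where the $U_i$ are open. Fix $i$ and $n$. Since $n$ has only finitely many subsets, there is $m>n$ such that every $x$ disjoint from the interval $[n,m)$ belongs to $U_i$. We can therefore choose a pattern $p$ of consecutive intervals such that every $x$ missing $a_i$ or $b_i$ lies in $U_i$. Then $L(p)\subseteq G$, and $L(p)\notin I$. By Lemma~\ref{necessary}, $I$ has no representing set.

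Finally we show that $I$ is $\gd$. For $u\subseteq n$ and $r\ge1$, let $\C(u,n,r)$ consist of the compact sets that contain
\[[u,n]\cap L(p_1)\cap\dots\cap L(p_r)\]
for some patterns $p_1,\dots,p_r$ avoiding $n$. It suffices to prove that these countably many families cover $\K(2^{\bbn})\setminus I$, and that their closures are disjoint from $I$.

Let $K\notin I$. Then $K\supseteq[u,m]\cap L$ for some $L\in\el$ and some $u\subseteq m$ with $u\in L$. Consider the finitely many patterns defining $L$. Choose $n\ge m$ so large that $a_i\cup b_i\subseteq n$ for each of their pairs $(a_i,b_i)$ with $a_i\cap m\neq\emptyset$. Discard the pairs with $a_i\subseteq n$, and replace $a_i$ by $a_i\setminus n$ in the others. The new patterns avoid $n$. They define a set $L'\in\el$ with $[u,n]\cap L'\subseteq[u,m]\cap L$. So $K\in\C(u,n,r)$ for some $r$.

\smallskip
\noindent\textbf{Claim.} Let $(p^k)$ be a sequence of patterns avoiding $n$. After passing to a subsequence, there are a pattern $p$ avoiding $n$ and a finite set $a$ disjoint from $n$ with the following property: every finite $x\in L(p)$ disjoint from $a$ belongs to $L(p^k)$ for all large $k$.
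\smallskip

Pass to a subsequence along which, for each $j$, the $j$th term of $p^k$ either is eventually constant or has maximum tending to infinity. If every term is eventually constant, let $p$ be the limit pattern and let $a=\emptyset$. This works because a subset of $m$ can meet only the first $m$ terms of any pattern. Otherwise, consider the first term whose maximum tends to infinity. The minima of all later terms tend to infinity. Let $a$ be the union of the eventual values of the earlier terms, and let $p$ be any pattern avoiding $n$. For large $k$, a given finite set disjoint from $a$ meets at most one term of $p^k$, and so lies in $L(p^k)$. This proves the claim.

Now let $K$ be the limit of a sequence in $\C(u,n,r)$. Applying the claim $r$ times, we find a set $L\in\el$ defined by patterns avoiding $n$, and a finite set $a$ disjoint from $n$, such that $K$ contains every finite member of
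\[\{x\in L: x\cap n=u,\ x\cap a=\emptyset\}.\]
This set is relatively open in $L$ and contains $u$. Its finite members are dense in it, so it is contained in $K$. Thus $K\notin I$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Kec77} A. S. Kechris, \emph{On a notion of smallness for subsets of the Baire space}, Trans. Amer. Math. Soc. \textbf{229} (1977), 191--207.

\bibitem{DST} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{KLW} A. S. Kechris, A. Louveau and W. H. Woodin, \emph{The structure of $\sigma$-ideals of compact sets}, Trans. Amer. Math. Soc. \textbf{301} (1987), 263--288.

\bibitem{Mat} T. M\'atrai, \emph{Kenilworth}, Proc. Amer. Math. Soc. \textbf{137} (2009), 1115--1125.

\bibitem{Sar09} M. Saran, \emph{A note on $G_\delta$ ideals of compact sets}, Comment. Math. Univ. Carolin. \textbf{50} (2009), 569--573.

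\bibitem{Sar19} M. Saran, \emph{$G_\delta$ sets in $\sigma$-ideals generated by compact sets}, J. Symb. Log. \textbf{84} (2019), doi:10.1017/jsl.2019.6; arXiv:1807.00845.

\bibitem{Sol94} S. Solecki, \emph{Covering analytic sets by families of closed sets}, J. Symbolic Logic \textbf{59} (1994), 1022--1031.

\bibitem{Sol11} S. Solecki, \emph{$G_\delta$ ideals of compact sets}, J. Eur. Math. Soc. \textbf{13} (2011), 853--882.

\bibitem{Sol15} S. Solecki, \emph{Tukey reduction among analytic directed orders}, arXiv:1502.04426.

\end{thebibliography}

\end{document}
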